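\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\OB}{\overline{\mathscr{B}}}
\newcommand{\ub}{\mathscr{U}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\us}{\mathbf{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
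\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\f}{\infty}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\lge}{\succcurlyeq}

\begin{document}

\title[The bifurcation set of unique expansions: a short proof]{A short proof of the local dimension formula for the bifurcation set of unique expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal U_q$ be the set of numbers with exactly one expansion in base $q\in(1,M+1]$ over the digits $\{0,1,\ldots,M\}$, let $H(q)$ be the topological entropy of these expansions, and let $\mathscr B$ be the bifurcation set of $H$. Kalle, Kong, Li and L\"u proved that
\[
\lim_{\delta\to0}\dim_H\big(\overline{\mathscr B}\cap(q-\delta,q+\delta)\big)=\dim_H\mathcal U_q\qquad\text{for all }q\in\overline{\mathscr B}.
\]
Their argument rests on the classification of the plateaus of $H$. We give a short proof that needs no information about the plateaus. It uses an explicit right inverse of $e^H$, read off from the orbit of $1$ under a symmetric interval map of constant slope. The continuity of $H$ and the formula $\dim_H\mathcal U_q=H(q)/\log q$ are obtained on the way. As applications we recover the dimensional homogeneity of $\mathcal U_q$ and the dimensional spectrum of the set of univoque bases.
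\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ be a positive integer and put $A=\set{0,1,\ldots,M}$. Given a base $q\in(1,M+1]$, a sequence $\bx=(x_i)\in A^\N$ is a \emph{$q$-expansion} of the number
\[
\pi_q(\bx):=\sum_{i=1}^\f\frac{x_i}{q^i}.
\]
Every point of $[0,M/(q-1)]$ has such an expansion. Their study goes back to R\'enyi \cite{Renyi} and Parry \cite{Parry}.

The \emph{univoque set} $\uu_q$ consists of the points with only one $q$-expansion. We write $\us_q=\pi_q^{-1}(\uu_q)$, and we let $\ub=\set{q\in(1,M+1]:1\in\uu_q}$ be the set of \emph{univoque bases}. By the work of Komornik, Kong and Li \cite{KKL}, completed by Allaart and Kong \cite{AK1}, the entropy function $H(q):=h_{top}(\us_q)$ is a Devil's staircase and
\begin{equation}\label{eq:dim}
\dim_H\uu_q=\frac{H(q)}{\log q}.
\end{equation}
Alcaraz Barrera, Baker and Kong \cite{ABK} classified the \emph{plateaus} of $H$, that is, the maximal intervals $[p_L,p_R]$ on which it is constant and positive. In this way they described the \emph{bifurcation set}
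\[
\B=\set{q\in(1,M+1]: H(p)\ne H(q)\text{ whenever }p\ne q}.
\]
The purpose of this paper is to give a short proof of the following result of Kalle, Kong, Li and L\"u \cite[Theorem 2]{KKLL} on the closure $\OB$ of this set.

\begin{main}\label{t1}
If $q\in\OB$, then
\[
\lim_{\de\to0}\dim_H\big(\OB\cap(q-\de,q+\de)\big)=\dim_H\uu_q.
\]
The limit is the same with $\B$ or $\ub$ in place of $\OB$.
\end{main}

The assertion about $\ub$ is due to Allaart, Baker and Kong \cite{AlBK}. With little extra work our method also gives Theorem 1 of \cite{KKLL} and the formula in Theorem 3 of that paper.

\begin{main}\label{t2}
Let $q\in(1,M+1]$ satisfy $H(p)<H(q)$ for all $p\in(1,q)$. Then $\dim_H(\uu_q\cap V)=\dim_H\uu_q$ for every open set $V\subseteq\R$ that meets $\uu_q$.
\end{main}

\begin{main}\label{t3}
If $t\in(1,M+1]$, then $\dim_H(\ub\cap(1,t])=\max_{q\le t}\dim_H\uu_q$.
\end{main}

\begin{remark}
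In \cite{KKLL} the hypothesis of Theorem \ref{t2} is written as $q\in(q_{KL},M+1]\setminus\bigcup(p_L,p_R]$. Here $q_{KL}$, the Komornik--Loreti constant, is the largest zero of $H$.
\end{remark}

The difficult half of Theorem \ref{t1} is the lower bound. The proof in \cite{KKLL} takes from \cite{ABK} the description of $\OB$ by irreducible and $*$-irreducible sequences, together with transitivity properties of the subshifts attached to the plateaus. It then uses approximating subshifts of finite type to construct many sequences of each of the two kinds. Allaart \cite{Allaart} later streamlined the classification of the plateaus. The refinements of Theorem \ref{t1} in \cite{AlBK,AK2} also work with this classification.

We parametrize the bases by their entropy instead. For transcendental $\la\in(1,M+1)$ consider the map $x\mapsto\la x+M \pmod 2$ on $(-1,1]$. The itinerary of $1$ turns out to be the unique expansion of $1$ in a base $Q(\la)$, and
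\[
H(Q(\la))=\log\la.
\]
A monotone function has only countably many intervals of constancy, so $Q(\la)\in\B$ with countably many exceptions. Thus membership in $\B$ never has to be tested combinatorially. A count of words then shows that slopes near $\la$ whose itineraries share $n$ digits are $O(\la^{-n})$ apart. On the other hand, univoque bases near $q$ whose expansions of $1$ split at the $n$th digit are about $q^{-n}$ apart. Hence $Q$ carries a set of slopes of dimension one to a set of bases of dimension at least about $\log\la/\log q$, which is the required bound.

From the theory of expansions we quote only the classical lexicographic criteria in Lemma \ref{l:lex}. Everything else, including \eqref{eq:dim} and the continuity of $H$, is proved below, for all $M$ and all ranges of $q$ at once.

The tools come from one-dimensional dynamics. The link between lap numbers, kneading series and maps of constant slope is due to Milnor and Thurston \cite{MT}. For Lorenz maps and binary lexicographic subshifts it was developed in \cite{GH,BSV}, and Lu, Steiner and Zou \cite{LSZ} obtained explicit formulas and continuity results for the entropy of binary unique expansions. Our map is a rescaled linear mod one transformation; for even $M$ it is essentially the symmetric $\beta$-transformation of Akiyama and Scheicher \cite{AS}. Lemmas \ref{l:growth} and \ref{l:rec} are versions, with direct proofs, of known facts on the lap numbers of such maps (see Flatto and Lagarias \cite{FL}).

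The closest earlier argument is that of Tiozzo \cite{Tiozzo}, following Carminati and Tiozzo \cite{CT}. He compared kneading series with a long common beginning to find the H\"older exponent of the entropy of unimodal maps, a setting which corresponds symbolically to $M=1$. Proposition \ref{p:key} uses the same comparison. To control the root of the series, \cite{Tiozzo} uses the Milnor--Thurston semiconjugacy, a renormalization argument and Rouch\'e's theorem. We can omit these steps, because we start from the constant slope map and because Hausdorff dimension tolerates non-uniform constants. H\"older exponents of entropy were also related to dimensions of parameter sets by Dobbs and Mihalache \cite{DM}, in the quadratic family. What we add is the use of $Q$ to turn these ideas into an elementary proof of Theorems \ref{t1}--\ref{t3}.

Section \ref{sec:pre} collects the basic facts on unique expansions. We construct $Q$ in Section \ref{sec:Q} and prove the estimate for the slopes in Section \ref{sec:key}. Theorem \ref{t1} is proved in Section \ref{sec:local}, and Theorems \ref{t2} and \ref{t3} in Section \ref{sec:app}. Section \ref{sec:final} contains some comments.

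\section{Preliminaries on unique expansions}\label{sec:pre}

\subsection{Notation}
Sequences, and words of equal length, are ordered lexicographically. The left shift is denoted by $\si$. A bar over a word or sequence denotes its \emph{reflection}, in which each digit $c$ is replaced by $M-c$. If $\emptyset\ne X\subseteq A^\N$ and $\si X\subseteq X$, we write $\LL_n(X)$ for the set of prefixes of length $n$ of sequences in $X$, and $h_{top}(X)=\lim_n\frac1n\log\#\LL_n(X)$.

We use three standard properties of the Hausdorff dimension of arbitrary subsets of $\R$ (see \cite{Falconer}). It is countably stable. A set covered, for each $n$, by $m_n$ sets of diameter $O(s^{-n})$, where $s>1$, has dimension at most $\liminf_n\log m_n/(n\log s)$. Finally, if $f:E\to\R$ and $C,\ga>0$, then
\begin{equation}\label{eq:holder}
|x-y|\le C|f(x)-f(y)|^\ga\ \text{ for all }x,y\in E\quad\Longrightarrow\quad\dim_Hf(E)\ge\ga\dim_HE.
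\end{equation}

\subsection{Lexicographic conditions}
Let $\al(q)=(\al_i(q))$ be the \emph{quasi-greedy} expansion of $1$, the largest $q$-expansion of $1$ with infinitely many non-zero digits. The following facts go back to Parry \cite{Parry}; see \cite{BK,VKL}.

\begin{lemma}\label{l:lex}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item The map $\al$ is strictly increasing and left-continuous on $(1,M+1]$. Its image consists of all $\ba\in A^\N$ that have infinitely many non-zero digits and satisfy $\si^n\ba\lle\ba$ for every $n\ge1$.
\item A sequence $\bx\in A^\N$ lies in $\us_q$ if and only if, for every $n\ge1$,
\[
x_n<M\ \Longrightarrow\ \si^n\bx\prec\al(q),\qquad\text{and}\qquad x_n>0\ \Longrightarrow\ \si^n\bx\succ\overline{\al(q)}.
\]
\end{enumerate}
\end{lemma}

So $\us_q$ is closed under shift and reflection, and it grows with $q$. In particular $H$ is non-decreasing, with values in $[0,\log(M+1)]$.

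Let $W_n(q)$ be the set of words $w_1\ldots w_n\in A^n$ such that
\[
\overline{\al_1(q)\ldots\al_{n-j}(q)}\lle w_{j+1}\ldots w_n\lle\al_1(q)\ldots\al_{n-j}(q)\qquad\text{for }0\le j<n.
\]
The set $W_0(q)$ consists of the empty word. Each $W_n(q)$ is closed under reflection.

\begin{lemma}\label{l:tail}
Let $\bx\in\us_q$ and $k\ge1$, and suppose that $x_1\ldots x_k\notin\set{0^k,M^k}$. Then $\overline{\al(q)}\prec\si^j\bx\prec\al(q)$ for all $j\ge k$. In particular, $x_{k+1}\ldots x_{k+n}\in W_n(q)$ for all $n$.
\end{lemma}

\begin{proof}
Let $i\le j$ be the largest index with $x_i<M$. Then $\si^j\bx\lle M^{j-i}\si^j\bx=\si^i\bx\prec\al(q)$. The other inequality follows by reflection.
\end{proof}

\subsection{Distances}
The next estimates are well known (compare \cite[Section 4]{KKLL}). We include the proof.

\begin{lemma}\label{l:dist}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item If $\bx,\by\in\us_q$ first differ at the $n$th digit, then
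\[
\frac{M+1-q}{q-1}\,q^{-n}\le|\pi_q(\bx)-\pi_q(\by)|\le\frac{Mq}{q-1}\,q^{-n}.
\]
\item For $1<s<t<M+1$ there is a constant $K$ with the following property. If $p<r$ lie in $\ub\cap[s,t]$, and $\al(p),\al(r)$ first differ at the $n$th digit, then
\[
K^{-1}t^{-n}\le r-p\le Ks^{-n}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The upper bound is a geometric series. For the lower bound, note that
\begin{equation}\label{eq:small}
\pi_q(\si^n\bx)<1\qquad\text{if }\bx\in\us_q\text{ and }x_n<M.
\end{equation}
Otherwise we could raise $x_n$ by one and continue with an expansion of $\pi_q(\si^n\bx)-1$, obtaining a second expansion of $\pi_q(\bx)$. Now let $x_n<y_n$. Applying \eqref{eq:small} to $\bx$ and to $\overline\by$ gives
\[
q^n\big(\pi_q(\by)-\pi_q(\bx)\big)\ge1-\pi_q(\si^n\bx)+\pi_q(\si^n\by)>\frac M{q-1}-1.
\]

(ii) Since $\pi_r(\al(r))=1=\pi_p(\al(p))$, we have
\[
\pi_r(\al(r))-\pi_r(\al(p))=\sum_{i=1}^\f\al_i(p)(p^{-i}-r^{-i}).
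\]
As $\al_1(p)\ge1$, the right side lies between $\frac{r-p}{pr}$ and $\frac{M(r-p)}{(p-1)(r-1)}$. Part (i) applies to the left side, because $\al(r)\in\us_r$ and $\al(p)\in\us_p\subseteq\us_r$. So $(r-p)r^n$ lies between two positive constants depending only on $M$, $s$ and $t$.
\end{proof}

\begin{remark}\label{r:small}
If $\us_q\ne\set{0^\f,M^\f}$, then Lemma \ref{l:tail} provides a sequence $\bz$ with $0\bz,0\overline\bz\in\us_q$, and \eqref{eq:small} gives $M/(q-1)=\pi_q(\bz)+\pi_q(\overline\bz)<2$. Hence $H$ vanishes on $(1,1+M/2]$, and this interval meets neither $\ub$ nor $\B$.
\end{remark}

\section{A right inverse of the entropy function}\label{sec:Q}

\subsection{A symmetric map of constant slope}
Let $\La$ be the set of transcendental numbers in $(1,M+1)$, and fix $\la\in\La$. For $x\in\R$ let $d(x)$ be the unique integer for which
\[
Tx:=\la x-\big(2d(x)-M\big)\in(-1,1].
\]
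Put $d_i(x)=d(T^{i-1}x)$, and call $\bd(x)=\bd_\la(x)=(d_i(x))_{i\ge1}$ the \emph{itinerary} of $x$. Then
\begin{equation}\label{eq:exp}
\si\bd(x)=\bd(Tx)\qquad\text{and}\qquad x=\sum_{i=1}^\f\frac{2d_i(x)-M}{\la^i}.
\end{equation}
The map $\bd:\R\to\Z^\N$ is strictly increasing. Indeed, it is injective by \eqref{eq:exp}, the function $d$ is non-decreasing, and $T$ is increasing on each level set of $d$. If $|x|\le1$, then $|2d(x)-M|\le\la+1<M+2$, so $d(x)\in A$. Thus $\bd([-1,1])\subseteq A^\N$.

Write $\ba=(a_i)=\bd(1)$. For $n\ge1$ the number $T^n1$ is the value at $\la$ of a monic integer polynomial of degree $n$. It is therefore different from $1$, and so $|T^n1|<1$. Whenever $|Tx|<1$ we have $d(-x)=M-d(x)$ and $T(-x)=-Tx$. Hence $T^n(-1)=-T^n1$ for all $n$, and $\bd(-1)=\overline\ba$. By monotonicity,
\begin{equation}\label{eq:between}
\overline\ba\prec\bd(x)\prec\ba\qquad\text{for }|x|<1.
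\end{equation}
In particular $\overline\ba\prec\si^n\ba\prec\ba$ for all $n\ge1$, so $\ba$ does not end in $0^\f$. By Lemma \ref{l:lex} there is a unique base $Q(\la)$ with
\[
\al(Q(\la))=\bd_\la(1),
\]
and $Q(\la)\in\ub$.

\subsection{Counting words}
Write $W_n=W_n(Q(\la))$ and $N_n=\#W_n$. For $w\in A^n$ let
\[
I_w=\set{x\in(-1,1]: d_1(x)\ldots d_n(x)=w}.
\]
This set is defined by the conditions $\la^kx-\sum_{i=1}^k(2w_i-M)\la^{k-i}\in(-1,1]$ for $0\le k\le n$. So it is either empty or a half-open interval of positive length, on which $T^n$ is affine with slope $\la^n$. In particular, its length satisfies $|I_w|\le2\la^{-n}$.

\begin{lemma}\label{l:cyl}
For $w\in A^n$ we have $I_w\ne\emptyset$ if and only if $w\in W_n$.
\end{lemma}

\begin{proof}
If $x\in I_w$, then $\overline\ba\prec\bd(T^jx)\lle\ba$ for all $j\ge0$, so $w\in W_n$.

We prove the converse by induction, the case $n=0$ being trivial. Let $w=cv\in W_n$ with $c\in A$. Then $v\in W_{n-1}$, so there is $y\in I_v$. The itinerary of $x=(y+2c-M)/\la$ is $c\,\bd(y)$, which begins with $w$. If $|x|<1$, then $x\in I_w$. If $x\ge1$, then $w\lge a_1\ldots a_n$, and equality holds because $w\in W_n$. Likewise $w=\overline{a_1\ldots a_n}$ if $x\le-1$. Since $|T^j(\pm1)|<1$ for $j\ge1$, the first $n$ digits of the itinerary are constant near $1$ and near $-1$. So $I_w\ne\emptyset$ in these two cases as well.
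\end{proof}

The upper bound in the next lemma is a counting form of the argument of Lasota and Yorke \cite{LY}.

\begin{lemma}\label{l:growth}
There is a constant $C_\la$ such that $\la^n\le N_n\le C_\la\la^n$ for all $n\ge0$.
\end{lemma}

\begin{proof}
The $N_n$ intervals $I_w$, $w\in W_n$, partition $(-1,1]$ and have length at most $2\la^{-n}$. This gives the lower bound.

Fix $m$ with $\theta:=2\la^{-m}<1$, and put $\eta=\min_{v\in W_m}|I_v|>0$. Let $w\in W_n$. By Lemma \ref{l:cyl}, we have $wv\in W_{n+m}$ exactly when the interval $T^nI_w$ meets $I_v$. This interval has length $\la^n|I_w|$, and it contains all but at most two of the intervals $I_v$, $v\in W_m$, that it meets. Therefore
\[
N_{n+m}\le\sum_{w\in W_n}\Big(2+\frac{\la^n|I_w|}\eta\Big)=2N_n+\frac{2\la^n}\eta.
\]
So the numbers $u_n=N_n\la^{-n}$ satisfy $u_{n+m}\le\theta(u_n+1/\eta)$, and hence are bounded.
\end{proof}

\begin{proposition}\label{p:Q}\mbox{}
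\begin{enumerate}[{\rm(i)}]
\item $H(Q(\la))=\log\la$ for all $\la\in\La$. In particular, $Q$ is strictly increasing.
\item $H$ is continuous, and $H(M+1)=\log(M+1)$.
\item Any two of the sets $\B$, $\OB$ and $Q(\La)$ differ by a countable set.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $q=Q(\la)$. Only countably many points have a $T$-orbit containing $1$. So each $I_w$ with $w\in W_n$ contains a point whose orbit stays in $(-1,1)$. Its itinerary lies in $\us_q$, by \eqref{eq:between} and Lemma \ref{l:lex}(ii). Thus $W_n\subseteq\LL_n(\us_q)$. Conversely, by Lemma \ref{l:tail} each word of $\LL_n(\us_q)$ other than $0^n$ and $M^n$ has the form $0^{k-1}cv$ or $M^{k-1}cv$, with $1\le k\le n$, $c\in A$ and $v\in W_{n-k}$. Hence
\[
N_n\le\#\LL_n(\us_q)\le2+2(M+1)(N_0+\cdots+N_{n-1}),
\]
and Lemma \ref{l:growth} gives $H(q)=\log\la$.

(ii) By (i) the range of the monotone function $H$ is a dense subset of $[0,\log(M+1)]$.

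(iii) The level sets of $H$ are disjoint intervals, so only countably many of them contain more than one point. The set $\B$ is the complement of these non-degenerate level sets. Each of them contains at most two points of $\OB$ and, by (i), at most one point of $Q(\La)$. So $\OB\setminus\B$ and $Q(\La)\setminus\B$ are countable. If $q\in\B$ and $\la=e^{H(q)}\in\La$, then $H(Q(\la))=H(q)$, which forces $q=Q(\la)$. Thus $e^H$ maps $\B\setminus Q(\La)$ injectively into the countable set $[1,M+1]\setminus\La$.
\end{proof}

\section{An estimate for the slopes}\label{sec:key}

In this section we show that the first digits of $\al(Q(\la))$ determine $\la$ with exponential precision.

\begin{proposition}\label{p:key}
Let $\la<\mu$ belong to $\La$, and suppose that $\al(Q(\la))$ and $\al(Q(\mu))$ first differ at the $n$th digit. Then
\[
\mu-\la\le2MC_\la\,\mu^{1-n}.
\]
\end{proposition}

We keep the notation $\ba$, $W_n$, $N_n$ for the objects attached to $\la$. The proof rests on a recurrence for $N_n$.

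\begin{lemma}\label{l:rec}
For all $k\ge0$ we have $N_k=1+\sum_{i=1}^k(2a_i-M)N_{k-i}$.
\end{lemma}

\begin{proof}
For $w\in W_k$ put
\[
\rho(w)=\#\set{u\in W_k:u\prec w}-\#\set{u\in W_k:u\succ w}.
\]
The empty word has $\rho=0$. Let $k\ge1$ and $w=cv$ with $c\in A$. If we let $u$ range over the larger set $AW_{k-1}$, the difference above becomes $cN_{k-1}-(M-c)N_{k-1}+\rho(v)$. The additional words are those of $AW_{k-1}$ above $a_1\ldots a_k$, which exceed $w$, and those below $\overline{a_1\ldots a_k}$, which precede $w$. Reflection exchanges these two groups, so their contributions cancel. Hence
\[
\rho(cv)=(2c-M)N_{k-1}+\rho(v).
\]
Iterating gives $\rho(a_1\ldots a_k)=\sum_{i=1}^k(2a_i-M)N_{k-i}$. But $a_1\ldots a_k$ is the largest word of $W_k$, so $\rho(a_1\ldots a_k)=N_k-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
By Lemma \ref{l:growth},
\[
F:=\sum_{k=0}^\f\frac{N_k}{\mu^k}\le\frac{C_\la\,\mu}{\mu-\la}.
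\]
Multiply the recurrence by $\mu^{-k}$ and sum over $k\ge0$. All series converge absolutely, and we get
\[
F\cdot\Big(1-\sum_{i=1}^\f\frac{2a_i-M}{\mu^i}\Big)=\frac\mu{\mu-1}.
\]
Let $(b_i)=\al(Q(\mu))=\bd_\mu(1)$. By \eqref{eq:exp} we have $1=\sum_i(2b_i-M)\mu^{-i}$. So the bracket equals
\[
\sum_{i=n}^\f\frac{2(b_i-a_i)}{\mu^i}\le2M\mu^{-n}\,\frac\mu{\mu-1}.
\]
Therefore $1\le2M\mu^{-n}F\le2MC_\la\mu^{1-n}/(\mu-\la)$.
\end{proof}

\section{Local dimension of the bifurcation set}\label{sec:local}

We first bound the dimension of $\B$ in an interval.

\begin{proposition}\label{p:int}
Let $1<s<t\le M+1$.
\begin{enumerate}[{\rm(i)}]
\item We have $\dim_H(\B\cap[s,t])\le\dim_H(\ub\cap[s,t])\le H(t)/\log s$.
\item If $H(s)<H(t)$, then $\dim_H(\B\cap[s,t])\ge H(s)/\log t$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The first inequality follows from $Q(\La)\subseteq\ub$ and Proposition \ref{p:Q}(iii). The second is trivial for $t=M+1$, since then $H(t)/\log s>1$. Let $t<M+1$, and group the bases $p\in\ub\cap[s,t]$ by the first $n$ digits of $\al(p)\in\us_t$. There are at most $\#\LL_n(\us_t)$ groups, and by Lemma \ref{l:dist}(ii) each has diameter at most $Ks^{-n}$. This gives the bound.

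(ii) Since $H$ is continuous, we may decrease $t$ slightly and assume that $t<M+1$. We may also assume that $\ga:=H(s)/\log t$ is positive. Put
\[
E=\La\cap\big(e^{H(s)},e^{H(t)}\big)\qquad\text{and}\qquad E_k=\set{\la\in E:C_\la\le k}\quad(k\in\N).
\]
Then $\dim_HE=1$, and $Q(E)\subseteq\ub\cap[s,t]$ by Proposition \ref{p:Q}(i). Let $\la<\mu$ lie in $E_k$, and let $n$ be the first position at which $\al(Q(\la))$ and $\al(Q(\mu))$ differ. Since $t^\ga<\mu<M+1$, Proposition \ref{p:key} and Lemma \ref{l:dist}(ii) give
\[
\mu-\la\le2M(M+1)k\,t^{-\ga n}\le2M(M+1)k\,K^\ga\big(Q(\mu)-Q(\la)\big)^\ga.
\]
By \eqref{eq:holder}, $\dim_HQ(E_k)\ge\ga\dim_HE_k$. As $E=\bigcup_kE_k$, countable stability yields $\dim_HQ(E)\ge\ga$. Finally, all but countably many points of $Q(E)$ lie in $\B$, by Proposition \ref{p:Q}(iii).
\end{proof}

To identify the limit in Theorem \ref{t1} we need the known formula \eqref{eq:dim}. The itineraries give a quick proof of it.

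\begin{lemma}\label{l:dim}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item Let $q<M+1$, let $\la\in\La$ with $\log\la<H(q)$, and let $I\subseteq(-1,1]$ be an interval of positive length. Then all shifts of sequences in $\bd_\la(I)$ lie strictly between $\overline{\al(q)}$ and $\al(q)$, so that $\bd_\la(I)\subseteq\us_q$. Moreover,
\[
\dim_H\pi_q(\bd_\la(I))\ge\frac{\log\la}{\log q}.
\]
\item Formula \eqref{eq:dim} holds for all $q\in(1,M+1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Proposition \ref{p:Q}(i) we have $Q(\la)<q$, so $\bd_\la(1)\prec\al(q)$. The first claim now follows from \eqref{eq:between}. If the itineraries of $x,y\in I$ first differ at the $n$th digit, then $|x-y|\le2\la^{1-n}$. By Lemma \ref{l:dist}(i), their images under $\pi_q$ are at least $\frac{M+1-q}{q-1}q^{-n}$ apart. So \eqref{eq:holder} applies to $f=\pi_q\circ\bd_\la$ with $\ga=\log\la/\log q$.

(ii) The set $\uu_q$ is covered by $\#\LL_n(\us_q)$ intervals of length $Mq^{-n}/(q-1)$, so $\dim_H\uu_q\le H(q)/\log q$. This settles the case $H(q)=0$. If $H(q)>0$ and $q<M+1$, let $\la\nearrow e^{H(q)}$ in (i). If $q=M+1$, both sides of \eqref{eq:dim} equal $1$, because $[0,1]\setminus\uu_{M+1}$ is countable.
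\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $q\in\OB$, so that $q>1$ by Remark \ref{r:small}. For $0<\de<q-1$ put $s=q-\de$ and $t=\min\set{q+\de,M+1}$. The interval $[s,t]$ has positive length and contains a point of $\B$, so $H(s)<H(t)$. Proposition \ref{p:int} gives
\[
\frac{H(s)}{\log t}\le\dim_H\big(\B\cap(q-\de,q+\de)\big)\le\dim_H\big(\ub\cap(q-\de,q+\de)\big)\le\frac{H(t)}{\log s}.
\]
Since $H$ is continuous, the outer terms tend to $H(q)/\log q=\dim_H\uu_q$ as $\de\to0$. By Proposition \ref{p:Q}(iii) we may replace $\B$ by $\OB$.
\end{proof}

\section{Dimensional homogeneity and dimensional spectrum}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{t2}]
The case $q=M+1$ is clear, as $\uu_{M+1}$ is $[0,1]$ with a countable set removed. Let $q<M+1$, and take $\bx\in\us_q$ with $\pi_q(\bx)\in V$. The hypothesis and Proposition \ref{p:Q}(i) show that $H(q)>0$, and that $Q(\la)\nearrow q$ as $\la\nearrow e^{H(q)}$ in $\La$. It suffices to find, for each $\la\in\La$ slightly below $e^{H(q)}$, a word $u$ and an interval $I\subseteq(-1,1]$ of positive length such that
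\begin{equation}\label{eq:copy}
u\bz\in\us_q\quad\text{and}\quad\pi_q(u\bz)\in V\qquad\text{for all }\bz\in\bd_\la(I).
\end{equation}
Indeed, $\uu_q\cap V$ then contains a similar copy of $\pi_q(\bd_\la(I))$, and the theorem follows from Lemma \ref{l:dim} by letting $\la\nearrow e^{H(q)}$.

If $\bx=0^\f$, take $I=(-1,1]$ and $u=0^k$ with $k$ large. Then \eqref{eq:copy} holds by Lemmas \ref{l:lex}(ii) and \ref{l:dim}(i), because $0^j\bz\lle\bz\prec\al(q)$ for all $j\ge0$. The case $\bx=M^\f$ is symmetric.

Otherwise choose $k$ with $u:=x_1\ldots x_k\notin\set{0^k,M^k}$. The conditions of Lemma \ref{l:lex}(ii) at the positions $1,\ldots,k$ are finitely many strict inequalities. So there is an $n$ such that every sequence beginning with $x_1\ldots x_{k+n}$ satisfies them and is mapped into $V$ by $\pi_q$. By Lemma \ref{l:tail} the word $w=x_{k+1}\ldots x_{k+n}$ lies in $W_n(q)$. Since $\al$ is left-continuous, $W_n(q)=W_n(Q(\la))$ when $\la$ is slightly below $e^{H(q)}$. For such $\la$ the interval $I=I_w$ has positive length, by Lemma \ref{l:cyl}. If $\bz\in\bd_\la(I)$, then $u\bz$ begins with $x_1\ldots x_{k+n}$. It also satisfies the conditions of Lemma \ref{l:lex}(ii) at the positions after $k$, because $\bz\in\us_q$. This proves \eqref{eq:copy}.
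\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Remark \ref{r:small} we may assume that $t>s_0:=1+M/2$. The function $q\mapsto\dim_H\uu_q=H(q)/\log q$ is continuous and vanishes on $(1,s_0]$, so it attains a maximum $D$ on $(1,t]$. For any partition $s_0<s_1<\cdots<s_m=t$, Proposition \ref{p:int}(i) gives
\[
\dim_H(\ub\cap(1,t])\le\max_{1\le i\le m}\frac{H(s_i)}{\log s_{i-1}}\le D\max_{1\le i\le m}\frac{\log s_i}{\log s_{i-1}}.
\]
The right side tends to $D$ as the mesh tends to zero.

For the reverse inequality let $D>0$ be attained at $q\le t$. For $1<s<q$ we have $H(s)\le D\log s<H(q)$. So Proposition \ref{p:int} gives $\dim_H(\ub\cap[s,q])\ge H(s)/\log q$, and this tends to $D$ as $s\nearrow q$.
\end{proof}

\section{Final remarks}\label{sec:final}

Proposition \ref{p:int} applies to intervals on one side of $q$ as well. For instance, if $H(p)<H(q)$ for all $p<q$, it shows that $\dim_H(\B\cap(p,q))\to\dim_H\uu_q$ as $p\nearrow q$. This and the analogous statement on the right were first proved in \cite{AlBK}.

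The proof is short because it discards countably many slopes. For the same reason it does not locate the endpoints of the plateaus, for which one still needs \cite{ABK} or \cite{Allaart}. Nor does it see the part of $\ub$ inside a plateau, whose local dimension was determined in \cite{AK2}.

\end{document}
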